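\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\spn[1]{\langle #1\rangle}

\begin{document}
\title{The Generating Rank of 3-Manifolds under Surgery Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Many Floer homology theories have an exact triangle relating three Dehn fillings of a knot exterior, along slopes that pairwise intersect once. Such a triple of fillings is a \emph{surgery triangle}. A property that passes from any two vertices of a surgery triangle to the third only has to be checked on a few manifolds, and it is natural to ask how few.

Following Culler \cite{Cu}, we treat this as a question of incidence geometry. Let $\Sigma$ be a nonempty closed oriented surface, not necessarily connected. Let $X(\Sigma)$ be the set of isomorphism classes of compact, connected, oriented $3$-manifolds with boundary identified with $\Sigma$. A subset is a \emph{subspace} if, whenever it contains two vertices of a surgery triangle (possibly equal), it contains the third. The \emph{span} of a set is the intersection of the subspaces containing it. The \emph{generating rank} of $X(\Sigma)$ is the least size of a set that spans it.

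The $3$-sphere generates all closed $3$-manifolds. Ni \cite{Ni} gives a proof of this folklore result and extends it to a class of sutured manifolds. For the connected surface $\Sigma_g$, Baldwin and Bloom \cite{BaBl} found a generating set $S_g$ of size $N(g)$, and Culler proved that no generating set has fewer than $n(g)$ elements, where
\[ N(g)=\sum_{k=0}^g\binom gk\frac1{k+1}\binom{2k}k,\qquad n(g)=\frac{(2^g+1)(2^{g-1}+1)}3 .\]
Theorem 2 of \cite{Cu} asserts that an explicit subset $M_g\subset S_g$ of size $n(g)$ generates. This assertion is false.

\begin{proposition}\label{false} For every $g\ge6$, the set $M_g$ lies in a proper subspace of $X(\Sigma_g)$. \end{proposition}

The proof is a short homology computation, given in Section 4. The argument in \cite{Cu} is circular: the handlebody $(14)(23)(56)$, which its Proposition 9 sets out to eliminate, reappears in the seventh line of the reduction. To our knowledge, then, the generating rank was only known to lie between $n(g)\sim 4^g/6$ and $N(g)$, which has order $5^gg^{-3/2}$. We determine it exactly, and for every boundary.

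\begin{theorem}\label{main} Suppose that the genera of the components of $\Sigma$ add up to $g$. Then $X(\Sigma)$ has generating rank $n(g)$. If $\Sigma$ is connected, it is generated by an explicit set $G_g$ of $n(g)$ handlebodies. \end{theorem}

The set $G_g$ is defined in Section 2, and Section 3 shows that it generates. Most of its elements come from lower genus by attaching $1$-handles. Only $\nu(g)\approx g/2$ new manifolds are needed in genus $g$:
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}\hline
$g$&1&2&3&4&5&6&7&8\\\hline
$N(g)$&2&5&15&51&188&731&2950&12235\\\hline
$n(g)$&2&5&15&51&187&715&2795&11051\\\hline
$\nu(g)$&1&1&1&2&3&3&3&4\\\hline
\end{tabular}
\end{center}
Our generators are not selected from $S_g$, and we do not decide whether some other $n(g)$-element subset of $S_g$ generates.

Culler obtains the lower bound by mapping $X(\Sigma_g)$ to the finite geometry of Lagrangians in $H_1(\Sigma_g;\F_2)$, whose universal embedding dimension is $n(g)$ \cite{BlBr,Li}. Generating sets cannot in general be lifted along this map. For example, two solid tori whose meridians intersect three times generate the finite geometry in genus one, but by Proposition \ref{obstruction} over $\F_3$ they do not generate $X(\Sigma_1)$. So the upper bound requires actual diffeomorphisms and surgeries.

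To find them, we view $\Sigma_g$ as a branched double cover of the sphere. Up to surgery triangles, every manifold is then assembled from tangles and copies of one genus $3$ handlebody $x$, which has eight branch points. Gluing on $x$ along $k$ branch points behaves like the $k$-th transvectant with a binary form of degree eight, and our induction on $k$ is modelled on Gordan's finiteness proof in classical invariant theory \cite{Go}. Two further relations are needed, one in genus $6$ and one in genus $7$. The second comes from the rotations of a tetrahedron.

\section{Chain Handlebodies}

Write $X_g=X(\Sigma_g)$, and write $\spn{\,\cdot\,}$ for the span. Two manifolds are \emph{equivalent modulo} a subspace $U$ if each lies in the span of $U$ and the other. Gluing a fixed piece to the boundary takes triangles to triangles, so it maps the span of a set into the span of the image. We use this without comment.

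Let $c$ be a nonseparating curve on $\Sigma_g$, with Dehn twist $T_c$. Push $c$ into $Y\in X_g$. Surgery with the surface framing gives a manifold $e_cY$, which is also the result of attaching a $2$-handle along $c$ and then a $1$-handle with belt curve $c$. The two adjacent framings give $T_c^{\pm1}Y$. Thus
\begin{equation}\label{tri} (Y,\ T_c^{\pm1}Y,\ e_cY)\quad\text{is a surgery triangle.}\end{equation}
In particular, a subspace containing all manifolds in which $c$ bounds a disk is preserved by $T_c^{\pm1}$.

\subsection*{Partitions}
Let $\Pi$ be a round disk with $g$ round holes centered on a diameter, the \emph{axis}. Number the holes $1,\dots,g$ from west to east, and give the outer boundary the number $0$. Put $H_g=\Pi\times[-1,1]$ and $\Sigma_g=\partial H_g$. The axis meets $\Sigma_g$ in points which we call, in order,
\[0^+,\ 1^-,\ 1^+,\ \dots,\ g^-,\ g^+,\ 0^-.\]
Let $b_i$ be the boundary of hole $i$ at height zero. Let $a_i$, $c_i$, $d_{ij}$ be the boundaries of the vertical rectangles over, respectively, the segment running south from hole $i$, the segment from $i^+$ to $(i+1)^-$, and a northern path from hole $i$ to hole $j$.

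Take a noncrossing partition of a subset of $\{1,\dots,g\}$. Surround each block by a curve in $\Pi\times\{0\}$ that passes north of the holes outside the block, keep these curves disjoint, and do $0$-surgery on them. The resulting manifolds form the set $S_g$. As in \cite{Cu}, we denote them by symbols such as $(17)(246)$. They are handlebodies, because the curves can be pushed into the top face and are dual to disjoint compressing disks.

Handle slides and cancellations give the following rules.
\begin{itemize}
\item If $c$ already bounds a disk, $e_c$ adds an $S^1\times S^2$ summand.
\item Otherwise $e_{b_i}$ makes $i$ a singleton block.
\item Let $c$ bound one of the rectangles above. If the link meets the rectangle in a single point, $e_c$ deletes that block. If it meets it in two points on different components, $e_c$ merges those blocks.
\end{itemize}
Three elements will be important:
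\[x=(13)\in S_3,\qquad y=(135)\in S_5,\qquad f=(17)(246)\in S_7.\]

\subsection*{Cups and gluings}
The half-turn about the axis presents $\Sigma_g$ as a double cover of a sphere, branched at the points $i^\pm$. The curves $b_i$ and $c_i$, with indices modulo $g+1$, project to arcs forming a circle, the \emph{equator}. We name the hemispheres so that the northern half of the top face of $H_g$ maps to the northern one. The northern half of the bottom face then maps to the southern one. A \emph{round} disk is a thin neighborhood of an interval in the equator. The curve $d_{ij}$ is one lift of the boundary of the round disk containing $i^+,\dots,j^-$.

An \emph{arc} $\gamma$ is an embedded path in the sphere which meets the branch set exactly in its ends. Its preimage is a closed curve, whose operations we write as $T_\gamma$ and $e_\gamma$. The map $T_\gamma$ covers the half twist along $\gamma$. A \emph{reparametrization} is a lift of an orientation preserving diffeomorphism of the sphere preserving the branch set. Every reparametrization, including the covering involution, is isotopic to a product of twists along equatorial arcs.

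We say that $Y$ has a \emph{cup} along $\gamma$ if the preimage of $\gamma$ bounds a disk in $Y$. Then $Y$ comes from a manifold of genus one less by \emph{inserting a cup}, that is, by attaching a $1$-handle which creates the two ends of $\gamma$. By \eqref{tri}, every manifold with a cup is in the span of those with equatorial cups. A \emph{matching} is a double cover of the ball branched over a crossingless tangle in the equatorial disk. In statements about spans, any circle through all the branch points may serve as the equator.

Let the boundaries of $u$ and $v$ be such double covers. Choose a disk containing $k$ branch points in each sphere, identify the two disks so that branch points correspond, and glue $u$ to $v$ by a lift of this identification. We write $u\circ_kv$ for any oriented manifold obtained in this way, and read iterated products from left to right. Its genus is $g(u)+g(v)+1-k$.

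One should picture $u$ and $v$ as vertices with a leg at each branch point, with $k$ pairs of legs joined. Suppose that one piece has a cup. If its arc crosses the boundary of the gluing disk once, the cup just leads a leg of the other piece to the outside. It can then be removed, lowering $k$ by one. If its arc lies inside the gluing disk, it can be removed by joining two legs of the other piece, which means attaching a $2$-handle to that piece. This lowers $k$ by two.

\begin{proposition}\label{pieces}
\begin{enumerate}
\item If $c$ is a lift of the boundary of a disk containing four branch points, then $e_cY=Y\circ_4x$.
\item We have $y=x\circ_2x$ and $f=y\circ_2x$. In $f$, the arc $2^-2^+$ lies on the first copy of $x$, and the exposed part of the last copy is the round disk $E$ containing $7^\pm,0^\pm,1^\pm$.
\end{enumerate}
\end{proposition}
\begin{proof} We have $x=e_{d_{13}}((1)(3))$. The manifold $(1)(3)$ is the matching which joins $1^+,2^-,2^+,3^-$ to the other four points. It is therefore a product over the preimage of the round disk containing these points. This proves (1).

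Next, $f=e_{d_{17}}((1)(246)(7))$. Apply (1) and remove the cups along $1^-1^+$ and $7^-7^+$. This gives $f=y\circ_2x$, where $y$ appears as $(246)$ with holes $2,\dots,6$. In the same way, write $y=e_{d_{46}}((24)(6))$ and remove the nested cups along $6^-6^+$ and $5^+0^-$. This gives $y=x\circ_2x$.
\end{proof}

\subsection*{The generators}
\begin{definition} A \emph{marking} of a double cover of genus $g\ge1$ consists of an arc $q$, an orientation of its preimage, and a disk $F$, disjoint from $q$, containing all but one of the other branch points. The $2g-1$ branch points in $F$ are \emph{free}. The other three are \emph{marked}, and the one not on $q$ is called $\ell$. \end{definition}

We usually specify $F$ as the complement of a thin neighborhood of $q$ and a path from $q$ to $\ell$, the \emph{tail}. The standard marking of $\Sigma_g$ has $q=g^+0^-$ and tail $0^-0^+$. If $u$ is marked, we always form $u\circ_kv$ using a disk inside $F$, so that the result is marked.

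Any marked surface can be identified with the standard one. The identification is unique up to twists $T_\gamma$ with $\gamma=q$ or $\gamma\subset F$. Indeed, the complement of $F\cup q\cup\ell$ is a pair of pants, and the orientation distinguishes the two lifts of a map of the sphere.

Consider arcs with a free end which cross $\partial F$ once and whose interiors miss $q$. Such an arc is an \emph{$\ell$-arc} if its other end is $\ell$, and a \emph{$q$-arc} if its other end is on $q$. The twists just mentioned act transitively on each of these two types.

\begin{definition} The \emph{chain handlebodies} $P_g$ are the following marked manifolds.
\begin{itemize}
\item $P_1=(1)$, in which $\ell$ is joined to an end of $q$.
\item $P_2$ is the matching joining the three marked points to the three free points.
\item $P_3=x$ and $P_5=y$, with any markings.
\item $P_4$ and $P_6$ are $x$ and $y$ with a cup inserted along a $q$-arc.
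\item $P_7$ is $f$, where $q=2^-2^+$ and the tail is a northern chord to $6^-$.
\item For $g\ge8$, $P_g=P_{g-6}\circ_2f$, where the gluing disk in $f$ is a thin neighborhood of $2^-2^+$. For $g=8,10$ the gluing disk in $P_{g-6}$ must miss a $q$-arc carrying a cup.
\end{itemize}
A \emph{core} is a chain handlebody followed by at most one operation $\circ_1x$ and then by any number of operations $\circ_0x$. \end{definition}

All remaining choices are arbitrary, and we make them once for each core. The number $\nu(h)$ of cores of genus $h$ is the number of integers $0\le m<h$ congruent to $0$ or $3$ modulo $4$.

A \emph{cup diagram} is a family of noncrossing chords on the line of $2g-1$ free points, with no unmatched point beneath a chord. A cup diagram with $g-h$ chords defines a map $X_h\to X_g$ by inserting cups.

\begin{definition} Let $G_0$ consist of the $3$-ball. For $g\ge1$, let $G_g$ consist of the elements of $G_{g-1}$ with a cup inserted along $q$, together with the images in $X_g$ of all cores of genus at most $g$ under all cup diagrams. \end{definition}

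These manifolds are handlebodies. The operations $\circ_0$ and $\circ_1$ glue along disks, and $f$ is glued along an annulus whose central curve $b_2$ meets the meridian $d_{24}$ once.

\begin{proposition}\label{count} $|G_g|\le n(g)$. \end{proposition}
\begin{proof} There are $\binom{2g-1}{g-h}-\binom{2g-1}{g-h-1}$ cup diagrams with $g-h$ chords. Also $\nu(h)-\nu(h-1)$ is $1$ for $h\equiv0,1\pmod 4$, and is $0$ otherwise. Summing by parts gives
\[|G_g|-|G_{g-1}|\le\sum_{\substack{h\ge1\\ h\equiv0,1\ (4)}}\binom{2g-1}{g-h}=\frac12\sum_{j\in\mathbb Z}\binom{2g}{g+4j}=\frac{4^{g-1}+2^{g-1}}2 .\]
The right side is $n(g)-n(g-1)$, and $n(0)=1$.
\end{proof}

\section{Generation}

We begin with the theorem of Baldwin and Bloom. We include a proof to keep the argument self-contained.

\begin{proposition}[\cite{BaBl}]\label{BB} $S_g$ generates $X_g$. \end{proposition}
\begin{proof} Let $U=\spn{S_g}$. Since $(Y,Y,Y\#S^1\times S^2)$ is a triangle, $U$ is closed under adding $S^1\times S^2$ summands. By the rules of Section 2, $e_cH\in U$ whenever $H\in S_g$ and $c$ is one of $a_1,\dots,a_g$, $b_1,\dots,b_g$, $c_1,\dots,c_{g-1}$. By \eqref{tri}, $T_c^{\pm1}$ takes $S_g$ into $U$, and so preserves $U$. These twists generate the mapping class group \cite{Lic}. Hence $U$ contains every handlebody.

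By the existence of Heegaard splittings, any $Y\in X_g$ arises from a handlebody in some $X_h$ by attaching $2$-handles along $a_{g+1},\dots,a_h$. This operation takes each element of $S_h$ to an element of $S_g$ with some $S^1\times S^2$ summands. Hence $Y\in U$.
\end{proof}

\begin{proposition}\label{small} The spaces $X_0,X_1,X_2$ are spanned by matchings. Every genus $3$ manifold with a cup is in the span of the matchings, and $X_3$ is spanned by the matchings and $x$. The space $X_4$ is spanned by manifolds with equatorial cups. \end{proposition}
\begin{proof} Regard $0$ as uncircled. An element of $S_g$ has an equatorial cup if it has a singleton, or if two cyclically adjacent indices lie in one block or are both uncircled. For $1\le g\le4$, the only element with none of these features is $(13)$. Now use Proposition \ref{BB} and induction on $g$.
\end{proof}

Let $V^{-1}\subset X_g$ be the span of the manifolds with a cup along $q$ or along an arc in $F$. By \eqref{tri}, if a subspace contains $V^{-1}$, then whether it contains a given marked manifold does not depend on the identification with the standard marked surface. For $0\le k\le3$, let $V^k$ be the span of $V^{k-1}$ and all manifolds $u\circ_kv$ with $u$ marked and $v$ of genus $3$. The genus of $V^k$ will be clear from the context. Proposition \ref{small} gives
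\begin{equation}\label{base} X_g=\spn{V^{-1},P_g}\qquad(g=1,2,3).\end{equation}

\begin{proposition}\label{glue}
\begin{enumerate}
\item Suppose that a marked manifold is glued from a copy of $x$ and other pieces, and that a disk containing five branch points of this copy is exposed and lies in $F$. Replacing $x$ by a manifold with a cup gives an element of $V^{-1}$. Reparametrizing $x$ gives an equivalent manifold modulo $V^{-1}$.
\item Let $0\le k\le3$. If $u\in V^{-1}$, then $u\circ_kx\in V^{k-1}$. For any $u$, the class of $u\circ_kx$ modulo $V^{k-1}$ is independent of the gluing. These manifolds, with $V^{k-1}$, span $V^k$.
\item If $u\in V^0$, then $u\circ_1x\in V^0$. If $u\in V^1$ and $g(u)\ne4$, then $u\circ_2x\in V^1$. If $u\in V^3$, then $u\circ_3x\in V^2$.
\end{enumerate}
\end{proposition}
\begin{proof} (1) A matching of eight points has a cup among any five consecutive points. The first claim follows from Proposition \ref{small}, and the second then follows from \eqref{tri}.

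(2) Fix the gluing disk $\Delta\subset F$, and join the free points by a chain of arcs which visits the points of $\Delta$ first. By \eqref{tri}, $V^{-1}$ is spanned by manifolds $u$ with a cup along $q$ or along one of these arcs. A cup outside $\Delta$ survives in $u\circ_kx$. A cup crossing $\partial\Delta$ gives $u\circ_kx=u'\circ_{k-1}x$. A cup inside $\Delta$ gives $u'\circ_{k-2}v$, where $v$ has genus $2$ and at least five free legs. This lies in $V^{-1}$, because $v$ is in the span of the matchings. The first claim follows.

Two choices of $\Delta$ differ by half twists in $F$, and each half twist changes $u$ by a triangle with third vertex in $V^{-1}$. All other choices amount to reparametrizing $x$, which is covered by (1). The last claim follows from (1) and Proposition \ref{small}.

(3) By (2), we may assume that $u=u'\circ_jx$, and we may attach the new copy of $x$ wherever we like.

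For the first claim $j=0$. Attach the new copy to a free point of $u'$, obtaining $u'\circ_1x\circ_0x\in V^0$.

For the second claim, suppose first that $j=1$. Since $g(u)\neq4$, the manifold $u'$ has at least three free points. Attach the new copy to two unused ones, obtaining $u'\circ_2x\circ_1x\in V^1$. If $j=0$, attach it to one leg of $u'$ and one leg of the old copy. The old copy is then joined to the rest by a single leg, so the result lies in $V^1$.

For the third claim, attach the new copy to the old one. This gives $u'\circ_jv$ with $v$ of genus $4$. By Proposition \ref{small}, we may replace $v$ by a manifold with an equatorial cup, the equator being chosen so that the gluing disk is round. Either the cup survives in $F$, or removing it leaves a genus $3$ manifold attached by $j-1$ or $j-2$ legs. In each case we are in $V^2$.
\end{proof}

\begin{proposition}\label{V2} For $g\ge4$ we have $X_g=V^2$. \end{proposition}
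\begin{proof} Let $g\ge3$, and let $H\in S_g$ have no equatorial cup in $F$. Then none of $1,\dots,g-1$ is a singleton, and no two adjacent holes lie in one block or are both uncircled. In particular some block has two elements. Choose $i<j$ in a common block with $j-i$ minimal. The holes between them are uncircled, so $j=i+2$.

The curve $d=d_{ij}$ bounds a disk in $H$ and meets $b_i$ once, so handle cancellation gives $H=e_de_{b_i}H$. Apply Proposition \ref{pieces}(1) and remove the cup along $i^-i^+$. We get $H=u\circ_3x$, and the five exposed points $i^-,\dots,j^-$ are free. Thus $X_g=V^3$ for $g\ge3$. For $g\geq4$ we also have $X_{g-1}=V^3$, so Proposition \ref{glue}(2),(3) shows that $V^3=V^2$ in genus $g$.
\end{proof}

Together with Proposition \ref{glue}, this gives an inductive step. For $g\ge4$ with $g\ne6$, and for any gluing,
\begin{equation}\label{step} X_{g-2}=\spn{V^1,u}\quad\Longrightarrow\quad X_g=\spn{V^1,u\circ_2x}.\end{equation}
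We may form $P_2\circ_2x$ so that the unused strand of $P_2$ is a $q$-arc. Hence \eqref{base} also gives
\begin{equation}\label{four} X_4=\spn{V^{-1},\,P_4,\,P_1\circ_1x}.\end{equation}
The exceptional case $g=6$ needs our first extra relation.

\begin{proposition}\label{six} Let $y'$ be any manifold of the form $x\circ_2x$.
\begin{enumerate}
\item $X_5=\spn{V^1,y'}$ for every marking of $y'$.
\item If $Y$ is $y'$ with a cup inserted along a $q$-arc, then $X_6=\spn{V^1,Y}$.
\end{enumerate}
\end{proposition}
\begin{proof} Insert $k$ equatorial cups successively into a genus $3$ manifold $v$, where $k=2$ or $3$. They lie along disjoint northern chords. If one chord has two free ends, the result is in $V^{-1}$. Otherwise $j\le3-k$ legs of $v$ are marked and its free legs are consecutive, so the result has the form $u\circ_jv$. Either way it lies in $V^{3-k}$.

Let $R\subset X_5$ be the span of all manifolds with a cup. By the preceding paragraph and Proposition \ref{small}, $R\subset V^1$, and inserting an equatorial cup takes $R$ into $V^0$. Any two manifolds of the form $x\circ_2x$ differ by reparametrizing the two pieces and the outer boundary. By \eqref{tri} and the argument of Proposition \ref{glue}(1), they are equivalent modulo $R$. Now (1) follows from \eqref{base} and \eqref{step}.

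For (2), number the branch points $1,\dots,14$ around the equator so that $\ell=12$ and $q$ joins $13$ to $14$. Insert a cup into a manifold $x\circ_2x$ along an $\ell$-arc, a $q$-arc, or the arc from $12$ to $13$, and call the results $y_\ell$, $y_q$, $y_*$. Each of these types of arc has an equatorial representative, so the three classes are well defined modulo $V^0$. Applying \eqref{tri} along the arc from $12$ to $13$ gives a triangle $(y_\ell,y_q,y_*)$. By \eqref{four} and Proposition \ref{V2},
\[X_6=\spn{V^1,\ P_4\circ_2x,\ P_1\circ_1x\circ_2x}=\spn{V^1,y_q,y_*}.\]
It remains to show that $y_\ell\in\spn{V^1,y_q}$.

Let $w_0=x\circ_1x$, with gluing circle bounding the round disk on $12,13,14,1,2,3,4$. Apply half twists along the northern chords $(12,5)$, $(13,6)$, $(14,7)$ in turn, obtaining $w_1,w_2,w_3$. With suitable signs, each twist advances the round disk by one point. So for $w_3$ it contains $1,\dots,7$. In both $w_0$ and $w_3$, one copy of $x$ has seven free legs, and therefore $w_0,w_3\in V^1$.

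Each chord $\gamma$ crosses the current gluing circle once, so $e_\gamma$ joins a second pair of legs and inserts a cup along $\gamma$. Thus \eqref{tri} gives triangles
\[(w_0,w_1,y_\ell),\qquad(w_1,w_2,y_q),\qquad(w_2,w_3,y_q).\]
Reading from right to left, $\spn{V^1,y_q}$ contains $w_2$, then $w_1$, then $y_\ell$.
\end{proof}

\begin{proposition}\label{V1} For every $g\ge1$ we have $X_g=\spn{V^1,P_g}$. \end{proposition}
\begin{proof} The cases $g\le6$ have been proved. The marking of $P_7=y\circ_2x$ lies on $y$, so the case $g=7$ follows from Proposition \ref{six}(1) and \eqref{step}. For $g\ge8$, Proposition \ref{pieces} gives
\[P_g=P_{g-6}\circ_2x\circ_2x\circ_2x,\]
and we apply \eqref{step} three times. If $g=8$ or $10$, one of these steps lands in genus $6$. By our choice of gluing, the intermediate manifold is then $x\circ_2x$ with a cup along a $q$-arc, and we use Proposition \ref{six}(2) for that step.
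\end{proof}

We come to the second extra relation.

\begin{proposition}\label{seven} There is a marked manifold $W$ of genus $7$, with a cup along an $\ell$-arc, such that
\begin{enumerate}
\item $P_1\circ_1x\circ_1x\in\spn{V^{-1},P_7,W}$ for some choice of gluings, and
\item $W\in\spn{V^0,P_4\circ_1x}$.
\end{enumerate}
\end{proposition}
\begin{proof} \emph{The tetrahedron.} Let $A$, $B$, $D$ be the round disks containing
\[\{2^+,3^-,3^+,4^-\},\qquad\{4^+,5^-,5^+,6^-\},\qquad\{7^+,0^-,0^+,1^-\}.\]
Let $C$ be a thin neighborhood of the northern quadrilateral with vertices $1^+,2^-,6^+,7^-$. We have $f=e_{d_{24}}e_{d_{46}}e_{d_{17}}\tau$, where $\tau=(1)(2)(4)(6)(7)$. This is the matching with the following arcs, in which we draw the three chords in the southern hemisphere:
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
disks joined&$AB$&$CD$&$CA$&$BC$&$DA$&$BD$\\\hline
arcs&$4^-4^+$, $3^+5^-$&$1^-1^+$, $7^-7^+$&$2^-2^+$&$6^-6^+$&$0^+3^-$&$5^+0^-$\\\hline
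\end{tabular}
\end{center}
The disks and arcs form a tetrahedron on the sphere, with two opposite edges doubled. The face $ABC$ is northern, and the face $ACD$ is southern.

The cover is trivial outside the four disks. The curves $d_{24},d_{46},d_{17}$ lie on the same sheet there, because they are connected through the northern half of the bottom face of $H_7$. Call this the \emph{first sheet}. It is a sphere with four holes. By handle slides, surgery on any three of its boundary curves gives the same manifold, and all four bound disks in $f$.

Redraw the sphere so that the disks are centered at the vertices of a regular tetrahedron, six of the arcs run along its edges, and the second copies of $AB$ and $CD$ end at the centers of the disks. When pushed into the ball, these last two arcs become straight segments. Lift each rotation of the tetrahedron so that it preserves the first sheet.

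The three half-turns preserve $\tau$, and hence $f$. Let $\rho$ be the rotation which cycles $A,B,C$. The tangles of $\tau,\rho\tau,\rho^2\tau$ can be made to agree outside a central ball, inside which they are the three pairs of opposite edges of a tetrahedron. These are the rational tangles of slopes $0,1,\infty$, so their double covers form a surgery triangle \cite{Mo}. Therefore $(f,\rho f,\rho^2f)$ is a surgery triangle.

There are further symmetries inside each disk. If $\gamma,\gamma'$ are disjoint arcs in one disk, their preimages and a boundary curve of the first sheet bound a pair of pants. So the two preimages cobound an annulus in $f$, and
\begin{equation}\label{sym} T_\gamma T_{\gamma'}^{-1}f=f.\end{equation}
The corresponding braids generate the kernel of the retraction of braid groups $\mathrm{Br}_4\to\mathrm{Br}_3$ which sends $\sigma_3$ to $\sigma_1$. The group $\mathrm{Br}_4$ is transitive on embedded paths from a fixed boundary point to a branch point, and $\mathrm{Br}_3$ fixes one such path. Hence the kernel is transitive on them too.

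For distinct disks $I,J,K$, draw a tripod with center in the face $IJK$, whose legs enter these disks once and end at branch points. Let $q$ consist of the legs to $I$ and $J$, and let the third leg be the tail. Orient the preimage of $q$ from $I$ to $J$ on the first sheet. Write $[IJ;K]$ for $f$ with this marking. By \eqref{sym}, it does not matter how the legs end inside the disks. The manifold $P_7$ is $[CA;B]$ or $[AC;B]$. The half-turn exchanging $A$ and $C$, and the rotation $\rho$, show that
\begin{equation}\label{rot}
[CA;D]=[AC;B],\qquad\big([CA;B],[AB;C],[BC;A]\big)\text{ is a triangle}.
\end{equation}

\emph{Proof of (1).} Represent $[CA;B]$ by $q=2^-2^+$ and a northern tail to $6^-$. Let $\delta$ be the northern chord $6^-7^-$, which is an $\ell$-arc. Let $W$ be $e_\delta f$ with this marking, and put $U=\spn{V^{-1},P_7,W}$. We make three moves.

First, a half twist along $\delta$ turns the tail into the northern chord to $7^-$. By \eqref{tri}, this gives a triangle with third vertex $W$. The marking $[CA;D]$ has the same $q$ and a southern tail to $1^-$. Both of these new tails can be isotoped to start at $2^-$, enter the disk $E$ of Proposition \ref{pieces} at the same point, and remain there. So they differ by a braid supported in $E$, which reparametrizes the last copy of $x$. The complement of the tail in $E$ contains five free points, so Proposition \ref{glue}(1) applies. Thus $[CA;B]$ and $[CA;D]=[AC;B]$ are equivalent modulo $\spn{V^{-1},W}$, and both lie in $U$.

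Second, a half twist along the side $AB$ of the tripod takes $[AC;B]$ to $[BC;A]$. We may take this side to be $4^-4^+$. The third vertex of the resulting triangle is $(17)(26)(4)$. It has a cup along the southern chord $3^+5^-$, which lies in $F$. Hence $[BC;A]\in U$, and \eqref{rot} gives $[AB;C]\in U$.

Third, a half twist along the side $BC$ takes $[AC;B]$ to $[AB;C]$. We may take this side to be $6^-6^+$. Hence $U$ contains $(17)(24)(6)$, marked so that the cup along $6^-6^+$ joins $\ell$ to an end of $q$ outside $F$. This marked manifold is $P_1\circ_1w$, where $w$ is obtained by removing that cup.

To identify $w$, recall that $(17)(24)(6)=e_{d_{24}}e_{d_{17}}\tau$. Take the circle which crosses the equator between $1^+$ and $2^-$ and between $5^-$ and $5^+$. It separates $A$ from $D$, and it crosses only the arc $0^+3^-$ of $\tau$. Each side is a product of four strands with one surgery, as in Proposition \ref{pieces}(1). So this circle exhibits $w$ as $x\circ_1x$, which proves (1).

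\emph{Proof of (2).} By \eqref{sym}, the maps $T_{6^+7^-}^{\pm1}T_{1^+2^-}^{\mp1}$ preserve $f$. One of them takes $\delta$ to $6^-6^+$, and it takes $q$ to a chord from $1^+$ to $2^+$. So removing the cup from $W$ leaves $w=x\circ_1x$, with $q$ crossing the gluing circle exactly once.

Pull the cup back along the tail until it lies next to this crossing. Then $W$ consists of a solid torus $Z$ with branch points $z,z',\ell,p$, and two copies of $x$, each glued on by one leg, at $z$ and $z'$. The arc $q$ passes across $Z$ from one copy to the other, and $Z$ has a cup along $p\ell$. Choose arcs $pz$ and $pz'$ whose interiors miss each other, $q$, the tail, and $p\ell$. The preimages of $p\ell,pz,pz'$ pairwise meet once, so the solid tori with cups along these arcs form a triangle.

Replace $Z$ by the solid torus with a cup along $pz$. The copy of $x$ at $z$ then has seven free legs and one leg at an end of $q$. The result is therefore $u\circ_1x$, where $u$ is the other copy of $x$ with a cup inserted along a $q$-arc. By Proposition \ref{glue}, it is equivalent to $P_4\circ_1x$ modulo $V^0$. The same holds for $pz'$, and (2) follows.
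\end{proof}

\begin{proposition}\label{V0} For every $g\ge1$ we have $X_g=\spn{V^0,\,P_g,\,P_{g-3}\circ_1x}$, where the last term is omitted if $g\le3$. \end{proposition}
\begin{proof} We use induction on $g$. By Propositions \ref{glue} and \ref{V1}, it suffices to show for $g\ge7$ that the stated span contains $P_{g-6}\circ_1x\circ_1x$. The class of this manifold modulo $V^0$ is independent of the gluings. So the case $g=7$ is Proposition \ref{seven}.

Let $g\ge8$. For $v\in X_7$, put $\Psi(v)=P_{g-6}\circ_2v$, glued along a neighborhood of the arc $q$ of $v$ in such a way that $\Psi(P_7)=P_g$. Consider the subspace
\[U=\Psi^{-1}\spn{V^0,P_g}\subset X_7 .\]
It contains $P_7$. It also contains every manifold with a cup along an arc disjoint from $q$, since that cup survives with two free ends. In particular it contains $W$.

If $v$ has a cup along $q$, then $\Psi(v)=u'\circ_0v'$, where $u'$ is marked and $v'$ has genus $6$. By the genus $6$ case of this proposition,
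\[X_6=\spn{V^{-1},\ P_2\circ_0x,\ P_6,\ P_3\circ_1x}.\]
Thus $X_6$ is spanned by manifolds with cups and one manifold $x\circ_1x$. If $v'$ has a cup, then $u'\circ_0v'\in V^{-1}$. If $v'=x\circ_1x$, then $u'\circ_0v'=u'\circ_0x\circ_1x\in V^0$ by Proposition \ref{glue}(3). So $U$ contains all manifolds with a cup along $q$, and hence contains $V^{-1}$.

Proposition \ref{seven}(1) now gives $P_1\circ_1x\circ_1x\in U$. The manifold $P_1$ is a product over the preimage of a neighborhood of $q$. Hence $\Psi$ takes this element to $P_{g-6}\circ_1x\circ_1x$, as required.
\end{proof}

\begin{theorem}\label{generates} $G_g$ generates $X_g$. \end{theorem}
\begin{proof} By Propositions \ref{V0} and \ref{glue}(2) and induction, $X_g$ is spanned by $V^{-1}$ and the cores of genus $g$.

Let $Q_g$ be the set of manifolds with a cup along $q$, and let $G_g'$ be the set of images of cores under cup diagrams. We claim that $X_g=\spn{Q_g,G_g'}$. For $g=1$ this is \eqref{base}. For $g\ge2$, the space $V^{-1}$ is spanned by $Q_g$ and the images of $X_{g-1}$ under insertion of an equatorial cup in $F$. Such an insertion takes $Q_{g-1}$ into $Q_g$ and $G'_{g-1}$ into $G'_g$, so the claim follows by induction.

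Finally, $Q_g$ is the image of $X_{g-1}$ under insertion of a cup along $q$. By induction, starting from Proposition \ref{BB} in genus $0$, it lies in the span of the image of $G_{g-1}$.
\end{proof}

\section{Minimality}

Let $\Sigma$ have $r$ components and total genus $g$. Attaching $2$-handles along $r-1$ suitable separating curves gives a map $X_g\to X(\Sigma)$ which preserves triangles. It is surjective, since any $Y\in X(\Sigma)$ can be drilled along arcs joining its boundary components. So the image of $G_g$ generates $X(\Sigma)$.

The next proposition completes the proof of Theorem \ref{main}. For connected $\Sigma$ it is due to Culler \cite{Cu}, using a bound of Brouwer \cite{BlBr}. We use Culler's invariant and compute the relevant rank directly.

\begin{proposition}\label{lower} Every generating set of $X(\Sigma)$ has at least $n(g)$ elements. \end{proposition}
\begin{proof} All homology in this proof has coefficients in $\F_2$. For closed $M$ put $\phi(M)=(-2)^{\dim H_1(M)}$. In a triangle of closed manifolds, exactly one of the three slopes is null-homologous in the knot exterior. That filling has one more dimension of homology than the other two. Hence the three values of $\phi$ add up to zero.

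Choose a symplectic basis of $H_1(\Sigma)=H_1(\Sigma_g)$. Each subspace $S\subset\F_2^g$ gives a Lagrangian $L_S=S\oplus S^\perp$. The mapping class group surjects onto $Sp_{2g}(\F_2)$, so some handlebody has first homology $H_1(\Sigma_g)/L_S$. Let $Y_S$ be its image in $X(\Sigma)$. The Mayer--Vietoris sequence gives
\begin{align*}
\dim H_1(Y_S\cup-Y_{S'})&=r-1+\dim(L_S\cap L_{S'})\\
&=r-1+g-\dim S-\dim S'+2\dim(S\cap S').
\end{align*}

Restrict to subspaces of dimension at most $2$. Their number is
\[1+(2^g-1)+\frac{(2^g-1)(2^g-2)}6=n(g).\]
After rescaling rows and columns, the matrix $\phi(Y_S\cup-Y_{S'})$ becomes $4^{\dim(S\cap S')}$. This is the Gram matrix of the indicator functions of the sets $S\times S$. These functions are linearly independent, because a pair of vectors spanning $S$ lies in $S'\times S'$ only when $S\subset S'$. So the matrix is nonsingular.

The map $\Phi:X(\Sigma)\to\Q^{n(g)}$ given by $\Phi(Y)=(\phi(Y\cup-Y_S))_S$ therefore has spanning image, and it sums to zero on every triangle. The image of a generating set must span $\Q^{n(g)}$ as well.
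\end{proof}

Let $K(\Sigma)$ be the abelian group generated by $X(\Sigma)$, with the relations that the vertices of each triangle sum to zero. Its structure for connected $\Sigma$ was stated in \cite{Cu}.

\begin{corollary} For every $\Sigma$ of total genus $g$, the group $K(\Sigma)$ is free abelian, and the image of $G_g$ is a basis. Moreover, suppose that a map from $X(\Sigma)$ to a vector space satisfies a three-term linear relation with nonzero coefficients on every triangle. Then its image spans a space of dimension at most $n(g)$. \end{corollary}
\begin{proof} In both cases the image of $G_g$ spans. It is independent in $K(\Sigma)$ because $\Phi$ factors through $K(\Sigma)$ and has rank $n(g)$.
\end{proof}

It remains to prove Proposition \ref{false}. For this we use homology with other coefficients.

\begin{proposition}\label{obstruction} Fix a field $k$ and $g$ classes in $H_1(\Sigma_g;k)$. The manifolds $Y$ for which these classes fail to span $H_1(Y;k)$ form a subspace of $X_g$. \end{proposition}
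\begin{proof} The knot exterior of a triangle has boundary of total genus $g+1$, so its first homology has dimension at least $g+1$. The quotient by the given classes is therefore nonzero. If the quotient has dimension at least two, the classes fail to span in all three fillings. If it has dimension one, they fail exactly when the filling slope vanishes in it. If two slopes vanish, so does the third.
\end{proof}

\begin{proof}[Proof of Proposition \ref{false}] Take $k=\Q$ and the $g$ classes
\[a_1,\ a_2,\ a_6,\qquad b_j\quad(1\le j\le g,\ j\ne3,4,5).\]
Let $H\in S_g$. Its first homology is generated by the $b_i$ and by one meridian $\mu_\beta$ for each block $\beta$, subject to the relations $\sum_{i\in\beta}b_i=0$. The class $a_i$ is $\pm\mu_\beta$ if $i\in\beta$, and it vanishes if $i$ is uncircled.

The chosen classes span if and only if two conditions hold: every block contains one of $1,2,6$, and the block relations kill $b_3,b_4,b_5$ modulo the other $b_j$. This means that there are exactly three blocks, each containing one of $1,2,6$ and one of $3,4,5$. Since the partition is noncrossing, its restriction to $\{1,\dots,6\}$ must be $(14)(23)(56)$.

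The definition of $M_g$ in \cite{Cu} requires that, after singletons and uncircled holes are discarded, the leftmost block be cyclically consecutive. A block which contains $1$ and $4$, while $2$ and $5$ remain in other blocks, does not have this property. So $M_g$ lies in the subspace of Proposition \ref{obstruction}, whereas $(14)(23)(56)$ does not.
\end{proof}

\begin{thebibliography}{9}
\bibitem{BaBl} Baldwin, J. and Bloom, J. The monopole category and invariants of bordered 3-manifolds. Manuscript, as cited in \cite{Cu}.
\bibitem{BlBr} Blokhuis, A. and Brouwer, A. The universal embedding dimension of the binary symplectic dual polar space. Discrete Mathematics, 2003, 264: 3--11.
\bibitem{Cu} Culler, L. 3-manifolds modulo surgery triangles. arXiv:1410.3755, 2014.
\bibitem{Go} Gordan, P. Beweis, dass jede Covariante und Invariante einer bin\"aren Form eine ganze Function mit numerischen Coefficienten einer endlichen Anzahl solcher Formen ist. Journal f\"ur die reine und angewandte Mathematik, 1868, 69: 323--354.
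\bibitem{Li} Li, P. On the universal embedding of the $Sp_{2n}(2)$ dual polar space. Journal of Combinatorial Theory, Series A, 2001, 94: 100--117.
\bibitem{Lic} Lickorish, W. B. R. A finite set of generators for the homeotopy group of a 2-manifold. Proceedings of the Cambridge Philosophical Society, 1964, 60: 769--778.
\bibitem{Mo} Montesinos, J. M. Surgery on links and double branched covers of $S^3$. Annals of Mathematics Studies, 1975, 84: 227--259.
\bibitem{Ni} Ni, Y. Generation of sutured manifolds. arXiv:2502.02808, 2025.
\end{thebibliography}
\end{document}
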